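\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[MF approximations without classification]{Finite dimensional approximations of amalgamated products of amenable groups without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}

\begin{abstract}
Schafhauser proved that the free product of two amenable groups amalgamated over a common normal subgroup is matricial field (MF). We give a proof in which his classification of embeddings is replaced by two averages over F{\o}lner sets and a polynomial identity. The only deep inputs are the theorems of Tikuisis--White--Winter and Haagerup--Thorbj{\o}rnsen. The subgroup need not be normal.
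\end{abstract}

\maketitle

\section{Introduction}

The left regular representation $\lambda$ of a discrete group $G$ generates the reduced $C^*$-algebra $C^*_\lambda(G)$, which carries a canonical faithful trace. It is a basic problem to decide when the norm and the trace of this algebra can both be approximated by matrices. We use the following formulation from \cite{Sch23}, which goes back to \cite{BK}.

\begin{definition}\label{def:MF}
A group $G$ is \emph{matricial field (MF)} if, given a finite set $F\subseteq G$ and $\epsilon>0$, some map $u\colon G\to U(d)$ satisfies
\begin{enumerate}
\item $\|u(gh)-u(g)u(h)\|<\epsilon$ for $g,h\in F$,
\item $|\tr u(g)|<\epsilon$ for $g\in F\setminus\{1\}$, where $\tr$ is the normalized trace, and
\item $\big|\|\sum_{g\in F}c_gu(g)\|-\|\sum_{g\in F}c_g\lambda(g)\|\big|<\epsilon$ whenever all $|c_g|\le1$.
\end{enumerate}
\end{definition}

The two fundamental examples are free groups, by Haagerup and Thorbj{\o}rnsen (\cite{HT05}), and amenable groups, by Tikuisis, White, and Winter (\cite{TWW}). The class is closed under free products (\cite{CM,Hayes}) and contains the semidirect products of amenable groups by free groups (\cite{RS}). The following problem is recorded in \cite{Sch23}.

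\begin{conjecture}[Hayes]\label{conj}
A free product of two MF groups amalgamated over an amenable subgroup is MF.
\end{conjecture}

Schafhauser settled the case of amenable factors and a normal subgroup in \cite[Theorem~1.3]{Sch23}. More recently, doubles of MF groups were treated over separable subgroups in \cite{GKMP} and over amenable subgroups in \cite{GJKPR}. Shulman showed that the \emph{full} $C^*$-algebra of an amalgam of amenable groups is MF (\cite{Shulman}). This paper gives a simpler proof of Schafhauser's theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $N$ be a common subgroup of amenable groups $G$ and $H$. Then $G*_NH$ is MF.
\end{theorem}

The difficulty, which does not arise for doubles, is to find approximate representations of $G$ and $H$ that agree on $N$. Both \cite{Sch23} and \cite{Shulman} obtain them from the existence and uniqueness theorems for embeddings in \cite{Sch20}, which rest on $KK$-theory and absorbing extensions. The proof in \cite{Sch23} then uses the free product theorem of \cite{CM,Hayes}, exactness of free products (\cite{Dykema}), and a tensor product theorem from \cite{RS}. None of these results is used here. We quote only the theorems of \cite{TWW} (with Tu's verification of its hypothesis) and \cite{HT05}. Some form of each is unavoidable: the case $G=H=N$ of Theorem~\ref{thm:main} says that amenable groups are MF, and the case $G=H=\mathbb Z$, $N=1$ says that the free group of rank two is MF.

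Instead of proving that given approximate representations $x$ of $G$ and $y$ of $H$ are conjugate on $N$, we replace them by
\[
1-(1-x^2)^{k+1}\qquad\text{and}\qquad 1-(1-y^2)^{k+1},
\]
where sums are direct sums and products are tensor products. An average of free creation operators shows that the subtractions can be carried out (Lemma~\ref{lem:compare}). An average of anticommuting symmetries shows that the two results almost agree on $N$ (Lemma~\ref{lem:clifford} and Proposition~\ref{prop:match}). Both averages work because a sum of $m$ terms has norm at most $\sqrt m$. The first one also puts $G$ and $H$ in free position over $N$.

Several ingredients have precedents. Lemma~\ref{lem:compare} is an equivariant form of the comparison of projections by Gaussian sums in \cite{HT99}; for comparison in relative commutants by other methods, see \cite{MS}. The isometry in Lemma~\ref{lem:free} is an instance of Shlyakhtenko's construction (\cite{Shl}). Its use to produce amalgamated free products in ultrapowers is due to \cite{GKMP,GK,GJKPR}, following \cite{Ozawa}, and our last step is a direct version of that idea. In particular, we do not claim that removing normality is beyond the methods of \cite{Sch23} and \cite{GJKPR} combined. Lemma~\ref{lem:clifford} is modeled on the product of difference bundles in \cite{ABS} and the resulting nilpotence in topological $K$-theory. A ring of approximate representations also appears in \cite{Willett}. The new points are the estimate in Lemma~\ref{lem:clifford}, which has no loss in the number of factors, and its use in place of a uniqueness theorem.

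\section{Notation and Preliminaries}

Groups are countable until the proof of Theorem~\ref{thm:main}. For a non-empty finite subset $E$ of a group and an element $g$, put
\[
\delta(g,E)=2\big(|gE\setminus E|/|E|\big)^{1/2},
\]
so that $\delta(g,E)\to0$ along a F{\o}lner sequence. Let $\Q$ be the universal UHF algebra, fix a free ultrafilter $\omega$ on $\mathbb N$, and write $A_\omega$ for the norm ultrapower of $A$. The traces on $\Q$ and $\Q_\omega$, and their unnormalized extensions to matrices over these algebras, are denoted by $\tr$. By a \emph{diagonal argument} we mean the usual fact that countably many norm and trace conditions on bounded sequences can be met exactly in an ultrapower if any finitely many can be met approximately (\cite[Lemma~A.1]{Kirchberg}).

A \emph{model} of $G$ is a homomorphism $u$ from $G$ to the unitary group of a corner of some $M_m(\Q_\omega)$. Its \emph{dimension} is $\dim u=\tr u(1)$. It is \emph{unital} if $m=1$ and $u(1)=1$, and \emph{regular} if $\dim u>0$ and $\tr u(g)=0$ for all $g\ne1$. We identify models which are conjugate by a partial isometry between their units.

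Models are added by direct sum. They are multiplied by tensoring representing sequences term by term and applying an isomorphism $\Q\otimes\Q\cong\Q$. Unital endomorphisms of $\Q$ are approximately inner, so applying one term by term does not change a model. Hence the models of $G$ form a commutative semiring. It contains each rational $t\ge0$, as the trivial model on a projection over $\Q$ of trace $t$. Restriction to a subgroup and the maps $u\mapsto\tr u(g)$ respect sums and products.

\begin{proposition}\label{prop:MF}
If $G$ has a unital regular model which is weakly contained in $\lambda$, then $G$ is MF.
\end{proposition}

\begin{proof}
The model extends to a trace-preserving $^*$-homomorphism $C^*_\lambda(G)\to\Q_\omega$, which is isometric because the canonical trace is faithful. Given $F$ and $\epsilon$, represent the images of the elements of $F\cup F^2$ by sequences of unitaries whose $n$th terms lie in a unital matrix subalgebra of $\Q$. For $\omega$-almost all $n$, these terms satisfy Definition~\ref{def:MF}. Uniformity in (iii) follows from compactness of the set of coefficients.
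\end{proof}

We now state the two quoted results.

\begin{theorem}[{\cite[Theorem~A]{TWW}}]\label{thm:TWW}
Let an amenable group $G$ act on a compact metrizable space $Z$, preserving a probability measure of full support. Then there is a unital $^*$-homomorphism $C(Z)\rtimes G\to\Q_\omega$ whose restriction to $G$ is a regular model.
\end{theorem}

Indeed, \cite[Theorem~A]{TWW} says that faithful traces on separable nuclear $C^*$-algebras satisfying the UCT are quasidiagonal, and such traces factor through $\Q_\omega$. The crossed product is nuclear, it satisfies the UCT by \cite[Lemma~3.5 and Proposition~10.7]{Tu}, and the measure induces a faithful trace on it.

Let $\ell_1,\ell_2,\dots$ be the creation operators on the full Fock space over $\ell^2(\mathbb N)$. Thus $\ell_i^*\ell_j=\delta_{ij}1$, and each $\ell_i^*$ kills the vacuum vector. Let $\mathcal T$ be the $C^*$-algebra they generate, and let $\mathcal S$ be the unital subalgebra generated by the semicircular elements $\ell_i+\ell_i^*$. The vacuum state is a trace on $\mathcal S$.

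\begin{theorem}[{\cite{HT05}; see \cite{Voi} for the traces}]\label{thm:HT}
For each $r$, there is a sequence of $r$-tuples of self-adjoint matrices along which the norm and normalized trace of every polynomial converge to those of the same polynomial in $(\ell_i+\ell_i^*)_{i\le r}$.
\end{theorem}

The polynomials may have coefficients in a fixed $M_d$, since an injective $^*$-homomorphism is completely isometric. We will work in the algebras
\[
\Q_\omega\ \subseteq\ \mathcal B_0=(\Q\otimes\mathcal S)_\omega\ \subseteq\ \mathcal B=(\Q\otimes\mathcal T)_\omega.
\]
Let $\varphi$ be the state on $\mathcal B$ induced by $\tr$ and the vacuum state. It is a trace on $\mathcal B_0$. Theorem~\ref{thm:HT} lets us return from $\mathcal B_0$ to $\Q_\omega$.

\begin{lemma}\label{lem:transfer}
Every separable unital $C^*$-subalgebra $C\subseteq\mathcal B_0$ admits a unital trace-preserving $^*$-homomorphism to $\Q_\omega$ which fixes $C\cap\Q_\omega$ pointwise.
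\end{lemma}

\begin{proof}
Take a dense sequence $(c_j)$ in $C$ which contains a dense subset of $C\cap\Q_\omega$. Choose representatives so that the $n$th terms of $c_1,\dots,c_n$ are polynomials in the $\ell_i+\ell_i^*$ with coefficients in a unital subalgebra $M_{d_n}\subseteq\Q$. Use constant polynomials when $c_j\in\Q_\omega$. Now substitute matrices from Theorem~\ref{thm:HT}, placed in $M_{d_n}'\cap\Q\cong\Q$. This can be done so that the first $n$ rational $^*$-polynomials in these terms, in a fixed enumeration, change in norm and trace by at most $1/n$. The new sequences define the required map.
\end{proof}

Finally, let $\mathcal L\subseteq\mathcal B$ consist of the elements represented by bounded sequences of finite sums $\sum_ib_i\otimes\ell_i$ with $b_i=b_i^*\in\Q$. This is a real subspace, and for $T\in\mathcal L$, $a\in\Q_\omega$, and $b\in\mathcal B$,
\begin{equation}\label{eq:L}
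aTa^*\in\mathcal L,\qquad T+T^*\in\mathcal B_0,\qquad\varphi(aTb)=0.
\end{equation}

\section{The proof of Theorem~\ref{thm:main}}

We begin with the first of the two averages.

\begin{lemma}\label{lem:free}
Let $u$ be a regular model of an amenable group $N$ with $e=u(1)\in\Q_\omega$. Let $\mathcal A\subseteq\Q_\omega$ be a countable set with $\tr(au(g))=0$ for all $a\in\mathcal A$ and $g\neq1$. Then there is $T\in\mathcal L$ such that
\[
u(g)Tu(g)^*=T\quad(g\in N)\qquad\text{and}\qquad T^*aT=\tr(ae)\,e\quad(a\in\mathcal A\cup\{1\}).
\]
\end{lemma}

\begin{proof}
We may assume $1\in\mathcal A$. If $(b_i)$ is a self-adjoint Hilbert--Schmidt orthonormal basis of a unital subalgebra $M_d\subseteq\Q$, then $L=d^{-1/2}\sum_ib_i\otimes\ell_i$ satisfies $L^*bL=\tr(b)1$ for all $b\in M_d$. Applying this term by term gives $L\in\mathcal L$ with $L^*bL=\tr(b)1$ for the countably many elements $b=u(s)^*au(t)$, where $a\in\mathcal A$ and $s,t\in N$.

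For finite $E\subseteq N$, put $L_E=\sum_{s\in E}u(s)Lu(s)^*\in\mathcal L$. For $a\in\mathcal A$,
\[
L_E^*aL_E=\sum_{s,t\in E}\tr\big(au(ts^{-1})\big)\,u(st^{-1})=|E|\tr(ae)\,e.
\]
In particular, $\|L_E\|\le|E|^{1/2}$. Since $u(g)L_Eu(g)^*-L_E=L_{gE\setminus E}-L_{E\setminus gE}$, the contraction $|E|^{-1/2}L_E$ satisfies the first equation up to $\delta(g,E)$ and the second exactly. Let $E$ run through a F{\o}lner sequence and use a diagonal argument.
\end{proof}

It follows that regular models can be subtracted.

\begin{lemma}\label{lem:compare}
Let $u$, $v$, and $z$ be regular models of an amenable group.
\begin{enumerate}
\item If $\dim v<\dim u$, then $u=v+w$ for some regular model $w$.
\item If $u+z=v+z$, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After multiplying by a small rational, we may assume $p=u(1)$ and $q=v(1)$ are orthogonal projections in $\Q_\omega$. Apply Lemma~\ref{lem:free} to $u+v$ and $\mathcal A=\{p,q\}$, and put
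\[
K=p(T+T^*)q=pTq+(qTp)^*\in\mathcal B_0.
\]
Then $u(g)K=Kv(g)$ for all $g$. Also $(pTq)^*(pTq)=\tr(p)q$ and $\|qTp\|^2=\tr(q)$, so
\[
K^*K\ge\big(\sqrt{\tr p}-\sqrt{\tr q}\big)^2q.
\]
Hence the polar part $W$ of $K$ lies in $\mathcal B_0$ and satisfies $W^*W=q$, $WW^*\le p$, and $u(g)W=Wv(g)$. By Lemma~\ref{lem:transfer}, there is such a $W$ in $\Q_\omega$. Let $w$ be the compression of $u$ to $p-WW^*$. It is regular as $\tr w(g)=\tr u(g)-\tr v(g)$.

(ii) By induction, $mu+z=mv+z$ for all integers $m\ge1$. For large $m$, part (i) shows that $z$ is a summand of both $mu$ and $mv$. Adding the two complements in turn gives $2mu=mu+mv=2mv$. Now multiply by $1/(2m)$.
\end{proof}

For amenable $G$, let $I(G)$ be the group of formal differences of regular models. It is a commutative $\mathbb Q$-algebra, possibly without unit, and we adjoin a unit when writing polynomials. Lemma~\ref{lem:compare} says that
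\begin{equation}\label{eq:positive}
\text{each element of $I(G)$ of positive dimension is a unique regular model.}
\end{equation}

The second average comes next. For models $u,v$ of $N$ and a non-empty finite set $E\subseteq N$, write $u\approx_Ev$ if some partial isometry $W$ from $u(1)$ to $v(1)$ satisfies
\[
\|Wu(g)W^*-v(g)\|\le\delta(g,E),\qquad g\in N.
\]
This relation is symmetric. Such relations can be added, and multiplied by any model, with no increase in the error.

\begin{lemma}\label{lem:clifford}
Let $N$ be a subgroup of an amenable group $G$, let $E\subseteq N$ be finite and non-empty, and put $k=|E^{-1}E|$. There is a unital regular model $x$ of $G$ such that, for all unital models $v_1,\dots,v_k$ of $N$,
\begin{equation}\label{eq:parity}
\sum_{|S|\ \mathrm{even}}x|_N\prod_{i\in S}v_i\ \ \approx_E\ \sum_{|S|\ \mathrm{odd}}x|_N\prod_{i\in S}v_i,
\end{equation}
where $S$ ranges over the subsets of $\{1,\dots,k\}$.
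\end{lemma}

\begin{proof}
Join distinct $s,t\in G$ when $s^{-1}t\in E^{-1}E$. This graph has degree $k-1$, so its proper colorings $\kappa\colon G\to\{1,\dots,k\}$ form a non-empty compact space, on which $G$ acts by left translation. Apply Theorem~\ref{thm:TWW} to the support of an invariant probability measure. We obtain a unital regular model $x$ and commuting projections $e_{i,s}\in\Q_\omega$, the images of the indicator functions of $\{\kappa:\kappa(s)=i\}$, with
\[
\sum_ie_{i,s}=1,\qquad x(g)e_{i,s}x(g)^*=e_{i,gs},\qquad e_{i,s}e_{i,t}=0\ \text{ for distinct }s,t\in E.
\]
Place $x$ and these projections in the first tensor factor of $(\Q^{\otimes(k+1)})_\omega\cong\Q_\omega$, and place $v_1,\dots,v_k$ in the other $k$ factors.

The exterior algebra $\Lambda\mathbb C^k$ has a basis indexed by the sets $S$. Let $\theta_i$ be exterior multiplication by the $i$th basis vector of $\mathbb C^k$. For $g\in N$, let $z(g)\in\Q_\omega\otimes B(\Lambda\mathbb C^k)$ be the diagonal matrix with entries $x(g)\prod_{i\in S}v_i(g)$. The even and odd parts of the model $z$ are the two sides of \eqref{eq:parity}, and $z(g)\theta_iz(g)^*=v_i(g)\theta_i$. Consider the odd self-adjoint unitary $c=\sum_ie_{i,1}(\theta_i+\theta_i^*)$ and its conjugates
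\[
c_s=z(s)cz(s)^*=\sum_ie_{i,s}\big(v_i(s)\theta_i+v_i(s)^*\theta_i^*\big),\qquad s\in N.
\]
For distinct $s,t\in E$, the unitaries $c_s$ and $c_t$ anticommute. Indeed, summands with different indices $i$ anticommute because their $\theta$'s do and their coefficients commute. Summands with the same index have product zero. By conjugation, the same holds for distinct $s,t\in gE$.

A sum of $m$ anticommuting self-adjoint unitaries has square $m$. Therefore
\[
D=|E|^{-1/2}\sum_{s\in E}c_s
\]
is an odd self-adjoint unitary, and
\[
\|z(g)Dz(g)^*-D\|=|E|^{-1/2}\Big\|\sum_{s\in gE\setminus E}c_s-\sum_{s\in E\setminus gE}c_s\Big\|\le\delta(g,E).
\]
The restriction of $D$ to the even part implements \eqref{eq:parity}.
\end{proof}

We can now do the step for which \cite{Sch23} uses classification.

\begin{proposition}\label{prop:match}
Amenable groups $G$ and $H$ with a common subgroup $N$ have unital regular models which coincide on $N$.
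\end{proposition}

\begin{proof}
Fix a non-empty finite set $E\subseteq N$, put $k=|E^{-1}E|$, and let $x$ and $y$ be the models of $G$ and $H$ given by Lemma~\ref{lem:clifford}. The elements
\[
X=1-(1-x^2)^{k+1}\in I(G)\qquad\text{and}\qquad Y=1-(1-y^2)^{k+1}\in I(H)
\]
have dimension $1$, so they are regular models by \eqref{eq:positive}. Restricting to $N$, we have in $I(N)$
\[
X-Y=(x-y)\sum_{j=0}^k(x+y)(1-x^2)^j(1-y^2)^{k-j}.
\]
The sum consists of $2(k+1)$ terms of the form $x\prod_{i=1}^k(1-v_i)$ or $y\prod_{i=1}^k(1-v_i)$, with each $v_i$ unital. By Lemma~\ref{lem:clifford}, it equals $z_+-z_-$ for regular models $z_+\approx_Ez_-$.

For rational $t>0$, the elements $a=x-y+tx$ and $b=tx$ of $I(N)$ have dimension $t$, so they are regular models. As $X-Y=(a-b)(z_+-z_-)$, we may define
\[
\rho=X-az_+-bz_-=Y-az_--bz_+.
\]
Choose $t$ so small that $\dim\rho>0$. Then \eqref{eq:positive} shows that $\rho$ is a regular model and that, as models of $N$,
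\[
X|_N=\rho+az_++bz_-\ \approx_E\ \rho+az_-+bz_+=Y|_N.
\]

After conjugating, $X$ and $Y$ have the same unit and $\|X(g)-Y(g)\|\le\delta(g,E)$ for all $g\in N$. The corner cut out by this unit is an ultraproduct of copies of $\Q$, so we may take $X$ and $Y$ to be unital. Let $E$ run through a F{\o}lner sequence of $N$ and use a diagonal argument.
\end{proof}

Weak containment in the regular representation will come from a ping-pong criterion. Its proof is the standard argument for amenability of boundary actions on trees (cf.\ \cite[Section~5.2]{BO}).

\begin{lemma}\label{lem:pingpong}
Let $\pi$ be a unitary representation of $\Gamma=G*_NH$ on $\mathcal H$, where $G$ and $H$ are amenable. Suppose a projection $P$ commutes with $\pi(N)$ and
\begin{equation}\label{eq:pingpong}
P\pi(g)P=0\quad(g\in G\setminus N),\qquad P^\perp\pi(h)P^\perp=0\quad(h\in H\setminus N).
\end{equation}
Then $\pi$ is weakly contained in $\lambda$.
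\end{lemma}

\begin{proof}
Let $V=\Gamma/G\sqcup\Gamma/H$ be the vertex set of the Bass--Serre tree. Assign the projection $\pi(\gamma)P\pi(\gamma)^*$ to the oriented edge from $\gamma G$ to $\gamma H$, and assign its complement to the reverse edge. By \eqref{eq:pingpong}, distinct edges leaving a vertex carry orthogonal projections. Hence the projections decrease along geodesics, and so they all commute.

A character of the $C^*$-algebra they generate selects a direction on every edge, with at most one arrow leaving each vertex. Start at $o\in V$ and follow the arrows, staying put when none leaves. Let $m_{o,v}$ be the proportion of the first $R$ moments spent at $v$. These are Borel functions of the character with $\sum_vm_{o,v}=1$. For adjacent vertices $o$ and $o'$, one walk is a shift of the other. Thus in general $\sum_v|m_{o,v}-m_{o',v}|\le2d(o,o')/R$.

Using the Borel functional calculus, define isometries $W_o\colon\mathcal H\to\ell^2(V)\otimes\mathcal H$ by $W_o\xi=\sum_v\delta_v\otimes m_{o,v}^{1/2}\xi$. If $\lambda_V$ is the permutation representation, then
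\[
(\lambda_V\otimes\pi)(\gamma)W_o=W_{\gamma o}\pi(\gamma)\qquad\text{and}\qquad\|W_{\gamma o}-W_o\|^2\le2d(o,\gamma o)/R.
\]
Letting $R\to\infty$ gives $\pi\prec\lambda_V\otimes\pi$. As $G$ and $H$ are amenable, $\lambda_V\prec\lambda$. So $\pi\prec\lambda\otimes\pi$, which is a multiple of $\lambda$ by Fell's absorption principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any finite subset of $\Gamma=G*_NH$ lies in a subgroup generated by countable subgroups $G_0\le G$ and $H_0\le H$. Enlarging these alternately, we can arrange $G_0\cap N=H_0\cap N$. By the normal form theorem, they then generate their amalgamated free product. So we may assume $G$ and $H$ are countable.

Let $u$ and $v$ be unital regular models of $G$ and $H$ which coincide on $N$ (Proposition~\ref{prop:match}). Apply Lemma~\ref{lem:free} to $u|_N$ and $\mathcal A=u(G\setminus N)\cup v(H\setminus N)$. This gives an isometry $T\in\mathcal L$ commuting with $u(N)$ such that $P=TT^*$ satisfies
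\[
Pu(g)P=Pv(h)P=0,\qquad g\in G\setminus N,\ h\in H\setminus N.
\]
Let $\nu$ be the semicircle law on $[-2,2]$. Since $T^*T=1$ and $T^*P^\perp=0$, we have $P^\perp f(T+T^*)P^\perp=(\int f\,d\nu)P^\perp$ for polynomials $f$, and hence for continuous $f$. Take $f(t)=\exp(2\pi i\,\nu([-2,t]))$. Then $w=f(T+T^*)$ is a unitary in $\mathcal B_0$ which commutes with $u(N)$ and satisfies $P^\perp wP^\perp=0$.

Define $\pi\colon\Gamma\to U(\mathcal B_0)$ by $\pi|_G=u$ and $\pi|_H=wv(\cdot)w^*$. For $h\in H\setminus N$,
\[
P^\perp\pi(h)P^\perp=P^\perp w\,Pv(h)P\,w^*P^\perp=0.
\]
So \eqref{eq:pingpong} holds, and Lemma~\ref{lem:pingpong}, applied in a faithful representation of $\mathcal B$, gives $\pi\prec\lambda$.

Next we check that $\varphi(\pi(\gamma))=0$ for $\gamma\ne1$. As $\varphi$ is a trace on $\mathcal B_0$, this holds if $\gamma$ is conjugate into $G$ or $H$. Otherwise, after conjugating, $\gamma=g_1h_1\cdots g_mh_m$ with $g_i\in G\setminus N$ and $h_i\in H\setminus N$. Repeated use of \eqref{eq:pingpong} gives $\pi(\gamma)P^\perp=u(g_1)Pb$ for some $b\in\mathcal B$. By \eqref{eq:L}, $\varphi(P)=0$ and
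\[
\varphi(\pi(\gamma))=\varphi(\pi(\gamma)P^\perp)=\varphi\big(u(g_1)TT^*b\big)=0.
\]

Composing $\pi$ with the map from Lemma~\ref{lem:transfer} produces a unital regular model of $\Gamma$ which is weakly contained in $\lambda$. Proposition~\ref{prop:MF} completes the proof.
\end{proof}

\begin{remark}
Amenability of $G$ and $H$ themselves is needed to form $X$ and $Y$ in Proposition~\ref{prop:match}, so the argument does not prove Conjecture~\ref{conj} in general. Nor does it recover the uniqueness theorem of \cite{Sch20}. It constructs one compatible pair of models, which is all that Theorem~\ref{thm:main} requires.
\end{remark}

\end{document}
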